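\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,palatino,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Pet}{\mathbf P}
\newcommand{\Perm}{\mathbf{Perm}}
\newcommand{\g}{\mathfrak g}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title{A Short Proof of the Equivariant Chevalley, Giambelli, and Monk Formulae for the Peterson Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short type-independent proof of the Giambelli, multiplicity, Chevalley, and Monk formulae of Goldin and Singh. The Giambelli formula comes from Euler's identity for homogeneous polynomials, and the multiplicity formula from computing one determinant in two ways. The other two formulae then follow by linear algebra. The proof makes no use of the permutahedral variety or of the classes of Hessenberg varieties.
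\end{abstract}

\section{Introduction}

Let $G$ be a complex semisimple group with Lie algebra $\g$. Choose opposite Borel subgroups $B$ and $B^-$, and put $T=B\cap B^-$. Write $\Delta\subset\Phi^+$ for the simple and positive roots, and $W$ for the Weyl group. Pick non-zero root vectors $e_\alpha\in\g_\alpha$ for $\alpha\in\Delta$, and set
\[
e=\sum_{\alpha\in\Delta}e_\alpha,\qquad
H_0=Lie(B)\oplus\bigoplus_{\alpha\in\Delta}\g_{-\alpha}.
\]
The \emph{Peterson variety} is $\Pet=\{gB\in G/B\mid \Ad(g^{-1})e\in H_0\}$, with its reduced structure. It is preserved by the one-dimensional torus $S\subset T$ on which all simple roots restrict to the same character $t$. All (co)homology has rational coefficients, so $H_S^*(pt)=\IQ[t]$.

A subset $I\subset\Delta$, connected or not, has positive roots $\Phi_I^+$ and a Weyl group $W_I$ with longest element $w_I$. Let $f_I$ be the determinant of its Cartan matrix, with $f_\emptyset=1$, and let $2\rho_I^\vee$ be the sum of its positive coroots. Its fundamental weights $\varpi_\alpha^I$ and coweights $\varpi_\alpha^{I\vee}$ are taken in the spans of the roots and of the coroots of $I$. We omit the index $I$ when $I=\Delta$.

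Let $\Pet_I$ be the closure of $\Pet\cap Bw_IB/B$. Let $p_w\in H_S^{2\ell(w)}(\Pet)$ be the restriction of the Schubert class $\sigma_w^S$ of $\overline{B^-wB/B}$, and put
\[
p_\alpha=p_{s_\alpha},\qquad \Omega_I=\prod_{\alpha\in I}p_\alpha .
\]
A \emph{Coxeter element} for $I$ is a product of the $s_\alpha$, $\alpha\in I$, each taken once, in any order. We write $R(v)$ for the number of reduced words of $v$.

The main result of Goldin and Singh \cite{GS} consists of the following four formulae, which are Theorems 1.2--1.5 there.

\begin{thm}[Giambelli formula]\label{giambelli}
Every Coxeter element $v_I$ for $I\subset\Delta$ satisfies
\[
p_{v_I}=\frac{R(v_I)}{|I|!}\,\Omega_I .
\]
\end{thm}

\begin{thm}[Multiplicity formula]\label{mult}
Every Coxeter element $v_I$ for $I\subset\Delta$ satisfies
\[
\pair{p_{v_I}}{[\Pet_I]_S}=\frac{R(v_I)\,|W_I|}{|I|!\,f_I}.
\]
\end{thm}

\begin{thm}[Chevalley formula]\label{chevalley}
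Let $\alpha\in\Delta$ and $J\subset\Delta$. If $\alpha\notin J$, then $p_\alpha\cap[\Pet_J]_S=0$. If $\alpha\in J$, then
\[
p_\alpha\cap[\Pet_J]_S=\pair{2\rho_J^\vee}{\varpi_\alpha}t\,[\Pet_J]_S
+\sum_{\beta\in J}\pair{\varpi_\beta^{J\vee}}{\varpi_\alpha^J}
\frac{|W_J|}{|W_{J\setminus\{\beta\}}|}\,[\Pet_{J\setminus\{\beta\}}]_S .
\]
\end{thm}

\begin{thm}[Monk rule]\label{monk}
Let $\alpha\in\Delta$ and $I\subset\Delta$. If $\alpha\notin I$, then $p_\alpha\Omega_I=\Omega_{I\cup\{\alpha\}}$. If $\alpha\in I$, then
\[
p_\alpha\Omega_I=\pair{2\rho_I^\vee}{\varpi_\alpha}t\,\Omega_I
+\sum_{\substack{\gamma\in\Delta\setminus I\\ J=I\cup\{\gamma\}}}
\frac{f_J}{f_I}\pair{\varpi_\gamma^{J\vee}}{\varpi_\alpha^J}\Omega_J .
\]
\end{thm}

In type A, Monk and Giambelli formulae go back to Harada and Tymoczko \cite{HT} and to Bayegan and Harada \cite{BH}. Drellich \cite{Dr} treated all types, case by case and for particular Coxeter elements. From her formulae, Harada, Horiguchi, and Masuda \cite{HHM} deduced the quadratic relations that present $H_S^*(\Pet)$.

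The uniform proof in \cite{GS} obtains its constants from the permutahedral variety $\Perm$. It quotes two theorems of Klyachko \cite{Kl}: a reduced word formula for Schubert classes on $\Perm$, whose proof is streamlined in \cite[\S8]{NT}, and the value $|W|/f_\Delta$ of an integral over $\Perm$. These are carried over to $\Pet$ by the isomorphism $H^*(\Pet)\cong H^*(\Perm)^W$ of \cite{AHMMS} and the equality $[\Pet]=[\Perm]$ of \cite{AFZ}. The Chevalley formula has a separate proof, based on a formula for the equivariant classes of Hessenberg varieties \cite[Thm 1.1]{GS} and an Euler class computation on $G/P$. The duality and stability theorems of Goldin, Mihalcea, and Singh \cite{GMS} are used throughout.

Parts of the result have other proofs. Horiguchi \cite{Ho} evaluates the integral, again by way of $\Perm$. Monk rules have been derived from the quadratic relations in \cite{AHKZ,Ho} for ordinary cohomology, and equivariantly by Gui, Jia, Yu, Zhang, and Zhu \cite{GJYZZ}. The latter authors sum an infinite matrix series, and quote Theorems \ref{giambelli} and \ref{mult} from \cite{GS}.

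Our proof assumes none of these results. The only fact about $\Pet$ that we quote is its affine paving. The other inputs are standard: equivariant localization and duality, divided differences on $H^*(G/B)$, and the representations of $\mathfrak{sl}_2$. The quadratic relations can be read off at the fixed points, and three observations do the rest.
\begin{enumerate}
\item Modulo the non-equivariant relations, divided differences may replace partial derivatives in Euler's identity. This produces $R(v_I)/|I|!$.
\item The integral of $\Omega_I$ over $\Pet_I$ localizes to one smooth point. A determinant on the Cartan subalgebra shows that it equals $|W_I|/f_I$.
\item The Monk rule is the expansion of $\varpi_\alpha-\varpi_\alpha^I$ in fundamental weights, multiplied by $\Omega_I$. The Chevalley formula is its transpose.
\end{enumerate}

Several ideas are borrowed. The argument by support and degree in Lemma \ref{support} is that of \cite{Dr,GMS}. Computing multiplicities by localizing at $w_I$, where the exponents appear, is the method of \cite[\S7]{GMS}; the general formula was conjectured there, and Lemma \ref{det} is the step that completes the method. That lemma is classical Lie theory, in the line of Kostant \cite{Ko} and Macdonald \cite{Ma}, and its eigenvalue computation is familiar from the Toda lattice. Nadeau, Spink, and Tewari \cite{NST} use analogues of Euler's identity to expand Schubert polynomials over reduced words, and \cite{HPSW} proves Macdonald's reduced word identity by differentiation. We do not know of an earlier derivation of Klyachko's formula from Euler's identity.

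Section \ref{sec:coh} states the facts we need on equivariant (co)homology. Section \ref{sec:flag} proves the two algebraic lemmas, and Section \ref{sec:pet} carries out the localization on $\Pet$. Theorems \ref{giambelli} and \ref{mult} are proved in Section \ref{sec:giam}, and Theorems \ref{chevalley} and \ref{monk} in Section \ref{sec:monk}.

\section{Equivariant (Co)Homology}\label{sec:coh}

No root is trivial on $S$, so the $S$-fixed points of $G/B$ are the points $wB$, $w\in W$. We denote them by $w$. Let $X\subset G/B$ be closed and $S$-stable. Cap product followed by push-forward to a point gives a pairing
\[
\pair{\ }{\ }:H_S^*(X)\times H_*^S(X)\to\IQ[t],\qquad
\pair{\omega\eta}{c}=\pair{\omega}{\eta\cap c}.
\]
Let $Z\subset X$ be closed, irreducible, and $S$-stable, and let $\omega\in H_S^{2k}(X)$. The polynomial $\pair{\omega}{[Z]_S}$ is homogeneous of degree $k-\dim Z$ in $t$. It vanishes if $k<\dim Z$, and it equals the non-equivariant pairing if $k=\dim Z$. We use two standard results.

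\begin{lemma}[{\cite[Prop.~2.1]{Gr}}]\label{perfect}
If $X$ has an $S$-stable affine paving, then the classes of the cell closures form a $\IQ[t]$-basis of $H_*^S(X)$, and the pairing is perfect.
\end{lemma}

\begin{lemma}[{Localization, \cite[\S4.2]{Br}}]\label{loc}
There are elements $\epsilon_z(Z)\in\IQ(t)$, for $z\in Z^S$, such that
\[
\pair{\omega}{[Z]_S}=\sum_{z\in Z^S}\epsilon_z(Z)\,\omega|_z
\qquad\text{for all }\omega\in H_S^*(X).
\]
If $Z$ is smooth at $z$, then $\epsilon_z(Z)^{-1}$ is the product of the weights of $S$ on $T_zZ$.
\end{lemma}

In particular, if $X$ has an $S$-stable affine paving, then a class that vanishes at every fixed point is zero.

\section{Flag Manifolds and Root Systems}\label{sec:flag}

\subsection{Schubert classes and Euler's identity}

A weight $\lambda$ restricts to $S$ as $\hgt(\lambda)t$, where $\hgt(\lambda)=\pair{\rho^\vee}{\lambda}$. The Schubert classes satisfy (see \cite{Bi})
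\begin{equation}\label{schub}
\sigma_v^S|_w=0\ \text{ unless }v\le w,\qquad
\sigma_{s_\alpha}^S|_w=\pair{\rho^\vee}{\varpi_\alpha-w\varpi_\alpha}t .
\end{equation}

Let $A=\IQ[\varpi_\alpha:\alpha\in\Delta]$ be the symmetric algebra of the rational weight space, with divided differences $\partial_\alpha F=(F-s_\alpha F)/\alpha$. Write $\sigma_w\in H^*(G/B)$ for the ordinary Schubert classes. By \cite{BGG}, the ring homomorphism $\kappa:A\to H^*(G/B)$ with $\kappa(\varpi_\alpha)=\sigma_{s_\alpha}$ is surjective, and
\begin{equation}\label{bgg}
\kappa(F)=\sigma_w\quad\Longrightarrow\quad
\kappa(\partial_\alpha F)=
\begin{cases}\sigma_{ws_\alpha}&\text{if }ws_\alpha<w,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{euler}
If $F\in A$ is homogeneous of degree $k$, then
\[
kF\equiv\sum_{\alpha\in\Delta}\varpi_\alpha\,\partial_\alpha F
\]
modulo the ideal generated by the products $\varpi_\alpha\alpha$, $\alpha\in\Delta$.
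\end{lemma}

\begin{proof}
The reflection $s_\alpha$ replaces the variable $\varpi_\alpha$ by $\varpi_\alpha-\alpha$ and fixes the other variables. Taylor's formula therefore gives $\partial_\alpha F\equiv\partial F/\partial\varpi_\alpha \pmod{\alpha}$. Multiply by $\varpi_\alpha$, sum over $\alpha$, and apply Euler's identity $\sum\varpi_\alpha\,\partial F/\partial\varpi_\alpha=kF$.
\end{proof}

\subsection{A determinant}

For $I\subset\Delta$, let $\g_I$ be the semisimple subalgebra generated by the $\g_{\pm\alpha}$, $\alpha\in I$. Put $e_I=\sum_{\alpha\in I}e_\alpha$, and let $\mathfrak z_I$ be its centralizer in $\g_I$. Since $S$ scales $e_I$, it acts on $\mathfrak z_I$.

\begin{lemma}\label{det}
Write $2\rho_I^\vee=\sum_{\alpha\in I}c_\alpha\alpha^\vee$ and $n=|I|$. Then $\dim\mathfrak z_I=n$, and the weights $m_1t,\dots,m_nt$ of $S$ on $\mathfrak z_I$ satisfy
\[
f_I\prod_{\alpha\in I}c_\alpha=|W_I|\prod_{j=1}^n m_j .
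\]
\end{lemma}

\begin{proof}
Choose $e_{-\alpha}\in\g_{-\alpha}$ with $[e_\alpha,e_{-\alpha}]=\alpha^\vee$, and set $e_I^-=\sum_{\alpha\in I}c_\alpha e_{-\alpha}$. Then $(e_I,2\rho_I^\vee,e_I^-)$ is an $\mathfrak{sl}_2$-triple. Its middle element acts on a root space $\g_\beta\subset\g_I$ by $2\hgt(\beta)$. So all weights are even, and the zero weight space is the $n$-dimensional span $\mathfrak h_I$ of the coroots of $I$. Hence $\g_I$ is a sum of $n$ irreducible modules, of highest weights $2m_1,\dots,2m_n$ say. Their highest weight vectors form a basis of $\mathfrak z_I$, with $S$-weights $m_jt$.

On the zero weight line of the $j$-th module, $\ad e_I^-\circ\ad e_I$ acts by $m_j(m_j+1)$. On the other hand,
\[
[e_I^-,[e_I,x]]=\sum_{\alpha\in I}c_\alpha\pair{x}{\alpha}\alpha^\vee
\qquad(x\in\mathfrak h_I).
\]
In the basis of simple coroots, this operator is the Cartan matrix with its rows scaled by the $c_\alpha$. Comparing determinants gives
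\[
f_I\prod_{\alpha\in I} c_\alpha=\prod_{j=1}^n m_j(m_j+1).
\]
The lemma follows from the classical identity $\prod(m_j+1)=|W_I|$.

For completeness we recall a proof of that identity. Let $\pi=\prod_{\beta\in\Phi_I^+}\beta$. Then
\[
\sum_{w\in W_I}(-1)^{\ell(w)}\prod_{\beta\in\Phi_I^+}(1+w\beta)=|W_I|\,\pi,
\]
because the left side is anti-invariant, hence divisible by $\pi$, and its top degree part is $|W_I|\pi$. Evaluate at $\rho_I^\vee$. Each $w\ne1$ sends some positive root to the negative of a simple root, so its term vanishes. Thus $|W_I|=\prod_\beta(\hgt(\beta)+1)/\hgt(\beta)$. The $j$-th module accounts for the heights $1,\dots,m_j$, so this product telescopes to $\prod(m_j+1)$.
\end{proof}

\section{The Peterson Variety}\label{sec:pet}

\begin{prop}[{\cite{Ty,Pr}}]\label{paving}
The sets $\Pet_I^\circ=\Pet\cap Bw_IB/B$, $I\subset\Delta$, form an $S$-stable affine paving of $\Pet$. The cell $\Pet_I^\circ$ has dimension $|I|$ and contains $w_I$.
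\end{prop}

The fixed points of $\Pet$ are therefore the $w_K$, $K\subset\Delta$. Since $\Pet_J\subset\overline{Bw_JB/B}$, the point $w_K$ can lie in $\Pet_J$ only if $K\subset J$.

\subsection{The quadratic relations}

Let $\lambda\mapsto p(\lambda)\in H_S^2(\Pet)$ be the linear map on rational weights with $p(\varpi_\alpha)=p_\alpha$, and put $q_\alpha=p(\alpha)$. The involution $w_K$ sends $\Phi_K^+$ to $-\Phi_K^+$ and permutes the other positive roots. Hence $\rho^\vee-w_K\rho^\vee=2\rho_K^\vee$, and \eqref{schub} becomes
\begin{equation}\label{values}
p(\lambda)|_{w_K}=\pair{2\rho_K^\vee}{\lambda}t .
\end{equation}

\begin{lemma}[{cf.\ \cite{HHM}}]\label{quad}
For every $\alpha\in\Delta$, we have $p_\alpha(q_\alpha-2t)=0$.
\end{lemma}

\begin{proof}
By \eqref{values}, the first factor vanishes at $w_K$ if $\alpha\notin K$, and the second vanishes there if $\alpha\in K$.
\end{proof}

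\subsection{The dual basis}

\begin{lemma}\label{support}
Suppose $\omega\in H_S^{2|I|}(\Pet)$ vanishes at $w_K$ whenever $I\not\subset K$. Then $\pair{\omega}{[\Pet_J]_S}=0$ for all $J\ne I$. The hypothesis holds for $\Omega_I$, and for $p_{v_I}$ if $v_I$ is a Coxeter element for $I$.
\end{lemma}

\begin{proof}
If $I\not\subset J$, then $\omega$ vanishes at all fixed points of $\Pet_J$, and Lemma \ref{loc} applies. If $I\subsetneq J$, then the pairing has negative degree. The hypothesis holds for $\Omega_I$ by \eqref{values}. It holds for $p_{v_I}$ by \eqref{schub}, as $v_I\le w_K$ forces $I\subset K$.
\end{proof}

\begin{prop}\label{dual}
For $I,J\subset\Delta$, we have
\[
\pair{\Omega_I}{[\Pet_J]_S}=\frac{|W_I|}{f_I}\,\delta_{IJ}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{support} we may take $J=I$. The point $w_I$ lies in the open cell $\Pet_I^\circ$, so $\Pet_I$ is smooth there. We claim that its tangent space is $\mathfrak z_I$.

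Identify $\mathfrak n_I=\bigoplus_{\beta\in\Phi_I^+}\g_\beta$ with $Bw_IB/B$ by the $S$-equivariant isomorphism $x\mapsto\exp(x)w_IB$. The points of $\Pet_I^\circ$ satisfy $\exp(-\ad x)e\in w_IH_0$. Hence a tangent vector $x\in\mathfrak n_I$ to $\Pet_I^\circ$ at $0$ satisfies $[x,e]\in w_IH_0$. Now $[x,e_I]$ involves only roots in $\Phi_I^+\setminus I$, while $[x,e-e_I]$ involves only roots in $\Phi^+\setminus\Phi_I^+$. No root $\beta\in\Phi_I^+\setminus I$ is a weight of the $T$-stable space $w_IH_0$, because $w_I\beta\in-(\Phi_I^+\setminus I)$. Therefore $[x,e_I]=0$. So the tangent space lies in $\mathfrak z_I$, and equality holds as both have dimension $|I|$.

The class $\Omega_I$ vanishes at every fixed point of $\Pet_I$ other than $w_I$. In the notation of Lemma \ref{det}, equation \eqref{values} gives $p_\alpha|_{w_I}=c_\alpha t$ for $\alpha\in I$. By Lemmas \ref{loc} and \ref{det},
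\[
\pair{\Omega_I}{[\Pet_I]_S}=\frac{\prod_{\alpha\in I}(c_\alpha t)}{\prod_j (m_jt)}=\frac{|W_I|}{f_I}.\qedhere
\]
\end{proof}

In particular, the $\Omega_I$ form a $\IQ[t]$-basis of $H_S^*(\Pet)$, by Lemma \ref{perfect}.

\section{The Giambelli Formula and Intersection Multiplicities}\label{sec:giam}

We first prove Klyachko's reduced word formula directly on $\Pet$. Let $i:\Pet\to G/B$ be the inclusion.

\begin{lemma}[Ordinary Giambelli formula]\label{ordinary}
If $w\in W$ has length $k$, then in $H^*(\Pet)$ we have
\[
k!\;i^*\sigma_w=\sum_{w=s_{\alpha_1}\cdots s_{\alpha_k}}
i^*\sigma_{s_{\alpha_1}}\cdots\, i^*\sigma_{s_{\alpha_k}},
\]
where the sum runs over the reduced words of $w$.
\end{lemma}

\begin{proof}
Setting $t=0$ in Lemma \ref{quad} shows that $i^*\kappa:A\to H^*(\Pet)$ kills each $\varpi_\alpha\alpha$. Choose $F$ homogeneous of degree $k$ with $\kappa(F)=\sigma_w$. Lemma \ref{euler} and \eqref{bgg} give
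\[
k\;i^*\sigma_w=\sum_{\alpha\in\Delta:\ ws_\alpha<w}i^*\sigma_{ws_\alpha}\cdot i^*\sigma_{s_\alpha}.
\]
The formula follows by induction on $k$, grouping reduced words by their last letter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{giambelli}]
Let $\omega=p_{v_I}-\frac{R(v_I)}{|I|!}\Omega_I$. Every reduced word of $v_I$ uses each letter of $I$ once, so $\omega$ maps to zero in $H^*(\Pet)$ by Lemma \ref{ordinary}. The pairing $\pair{\omega}{[\Pet_I]_S}$ has degree zero, so it can be computed non-equivariantly and vanishes. The pairings of $\omega$ with the other $[\Pet_J]_S$ vanish by Lemma \ref{support}. Hence $\omega=0$ by Lemma \ref{perfect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
Pair Theorem \ref{giambelli} with $[\Pet_I]_S$ and apply Proposition \ref{dual}.
\end{proof}

\section{The Chevalley and Monk Formulae}\label{sec:monk}

For $\alpha\in J$, the weights $\varpi_\alpha$ and $\varpi_\alpha^J$ agree on the span of the coroots of $J$. They may therefore be interchanged when paired with $\rho_J^\vee$ or $\varpi_\gamma^{J\vee}$. The numbers $\pair{\varpi_\gamma^{J\vee}}{\varpi_\alpha^J}$ are the entries of the inverse Cartan matrix of $J$, so Cramer's rule gives
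\begin{equation}\label{cramer}
\pair{\varpi_\gamma^{J\vee}}{\varpi_\gamma^J}=\frac{f_{J\setminus\{\gamma\}}}{f_J}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{monk}]
The case $\alpha\notin I$ holds by definition, so let $\alpha\in I$. The weight $\varpi_\alpha-\varpi_\alpha^I$ vanishes on the coroots of $I$. Thus
\begin{equation}\label{expand}
\varpi_\alpha=\varpi_\alpha^I+\sum_{\gamma\in\Delta\setminus I}d_\gamma\varpi_\gamma
\end{equation}
for some $d_\gamma\in\IQ$. Fix $\gamma\notin I$ and put $J=I\cup\{\gamma\}$. The coweight $\varpi_\gamma^{J\vee}$ kills $\varpi_\alpha^I$, which lies in the span of $I$, and it kills $\varpi_\delta$ for $\delta\notin J$. Pairing it with \eqref{expand} and using \eqref{cramer}, we find
\[
d_\gamma=\frac{f_J}{f_I}\pair{\varpi_\gamma^{J\vee}}{\varpi_\alpha^J}.
\]
For $\beta\in I$, Lemma \ref{quad} gives $p(\beta)\Omega_I=2t\,\Omega_I=\pair{2\rho_I^\vee}{\beta}t\,\Omega_I$. By linearity,
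\[
p(\varpi_\alpha^I)\,\Omega_I=\pair{2\rho_I^\vee}{\varpi_\alpha^I}t\,\Omega_I .
\]
Now apply $p$ to \eqref{expand} and multiply by $\Omega_I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chevalley}]
Write $p_\alpha\Omega_I=\sum_Jc_{\alpha I}^J\Omega_J$. By Proposition \ref{dual}, the coefficient of $[\Pet_I]_S$ in $p_\alpha\cap[\Pet_J]_S$ is
\begin{equation}\label{transpose}
\frac{f_I}{|W_I|}\pair{p_\alpha\Omega_I}{[\Pet_J]_S}
=\frac{f_I}{f_J}\,\frac{|W_J|}{|W_I|}\,c_{\alpha I}^J .
\end{equation}
By Theorem \ref{monk}, $c_{\alpha I}^J=0$ if $\alpha\notin J$, while for $\alpha\in J$,
\[
c_{\alpha I}^J=
\begin{cases}
\pair{2\rho_J^\vee}{\varpi_\alpha}t&\text{if }I=J,\\[2pt]
\dfrac{f_J}{f_I}\pair{\varpi_\beta^{J\vee}}{\varpi_\alpha^J}&\text{if }I=J\setminus\{\beta\}\text{ with }\beta\in J,\\[6pt]
0&\text{otherwise.}
\end{cases}
\]
The middle line includes the case $\beta=\alpha$, where both sides equal $1$ by \eqref{cramer}. Substituting into \eqref{transpose} proves the theorem.
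\end{proof}

\begin{example}
Let $\Delta=B_3$, with $\alpha_3$ short. Then $2\rho^\vee=6\alpha_1^\vee+10\alpha_2^\vee+6\alpha_3^\vee$, and the $m_j$ are $1,3,5$. Localization at the longest element gives
\[
\pair{\Omega_\Delta}{[\Pet]_S}=\frac{6\cdot10\cdot6}{1\cdot3\cdot5}=24=\frac{|W|}{f_\Delta}.
\]
The Coxeter element $s_1s_2s_3$ has one reduced word, so its multiplicity is $24/3!=4$, as found in \cite{GMS}. For $I=\{\alpha_1,\alpha_2\}$, equation \eqref{expand} reads $\varpi_2=\frac13(\alpha_1+2\alpha_2)+\frac43\varpi_3$. Hence $p_{\alpha_2}\Omega_I=2t\,\Omega_I+\frac43\Omega_\Delta$, in agreement with \cite[\S6]{GS}.
\end{example}

\begin{thebibliography}{99}\small

\bibitem{AFZ} H.~Abe, N.~Fujita, and H.~Zeng. Geometry of regular Hessenberg varieties. \emph{Transform. Groups} 25, 2020.

\bibitem{AHKZ} H.~Abe, T.~Horiguchi, H.~Kuwata, and H.~Zeng. Geometry of Peterson Schubert calculus in type A and left-right diagrams. arXiv:2104.02914.

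\bibitem{AHMMS} T.~Abe, T.~Horiguchi, M.~Masuda, S.~Murai, and T.~Sato. Hessenberg varieties and hyperplane arrangements. \emph{J. Reine Angew. Math.} 764, 2020.

\bibitem{BH} D.~Bayegan and M.~Harada. A Giambelli formula for the $S^1$-equivariant cohomology of type A Peterson varieties. \emph{Involve} 5, 2012.

\bibitem{BGG} I.~N. Bernstein, I.~M. Gelfand, and S.~I. Gelfand. Schubert cells and cohomology of the spaces $G/P$. \emph{Russian Math. Surveys} 28, 1973.

\bibitem{Bi} S.~Billey. Kostant polynomials and the cohomology ring for $G/B$. \emph{Duke Math. J.} 96, 1999.

\bibitem{Br} M.~Brion. Equivariant Chow groups for torus actions. \emph{Transform. Groups} 2, 1997.

\bibitem{Dr} E.~Drellich. Monk's rule and Giambelli's formula for Peterson varieties of all Lie types. \emph{J. Algebraic Combin.} 41, 2015.

\bibitem{GMS} R.~Goldin, L.~Mihalcea, and R.~Singh. Positivity of Peterson Schubert calculus. arXiv:2106.10372.

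\bibitem{GS} R.~Goldin and R.~Singh. Equivariant Chevalley, Giambelli, and Monk formulae for the Peterson variety. arXiv:2111.15663.

\bibitem{Gr} W.~Graham. Positivity in equivariant Schubert calculus. \emph{Duke Math. J.} 109, 2001.

\bibitem{GJYZZ} T.~Gui, Y.~Jia, X.~Yu, Z.~Zhang, and Y.~Zhu. Structure constants of Peterson Schubert calculus. arXiv:2508.05457.

\bibitem{HPSW} Z.~Hamaker, O.~Pechenik, D.~Speyer, and A.~Weigandt. Derivatives of Schubert polynomials and proof of a determinant conjecture of Stanley. \emph{Algebr. Comb.} 3, 2020.

\bibitem{HHM} M.~Harada, T.~Horiguchi, and M.~Masuda. The equivariant cohomology rings of Peterson varieties in all Lie types. \emph{Canad. Math. Bull.} 58, 2015.

\bibitem{HT} M.~Harada and J.~Tymoczko. A positive Monk formula in the $S^1$-equivariant cohomology of type A Peterson varieties. \emph{Proc. Lond. Math. Soc.} 103, 2011.

\bibitem{Ho} T.~Horiguchi. Mixed Eulerian numbers and Peterson Schubert calculus. arXiv:2104.14083.

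\bibitem{Kl} A.~Klyachko. Orbits of a maximal torus on a flag space. \emph{Funct. Anal. Appl.} 19, 1985.

\bibitem{Ko} B.~Kostant. The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group. \emph{Amer. J. Math.} 81, 1959.

\bibitem{Ma} I.~G. Macdonald. The Poincar\'e series of a Coxeter group. \emph{Math. Ann.} 199, 1972.

\bibitem{NST} P.~Nadeau, H.~Spink, and V.~Tewari. Schubert polynomial expansions revisited. arXiv:2407.02375.

\bibitem{NT} P.~Nadeau and V.~Tewari. The permutahedral variety, mixed Eulerian numbers, and principal specializations of Schubert polynomials. arXiv:2005.12194.

\bibitem{Pr} M.~Precup. Affine pavings of Hessenberg varieties for semisimple groups. \emph{Selecta Math.} 19, 2013.

\bibitem{Ty} J.~Tymoczko. Paving Hessenberg varieties by affines. \emph{Selecta Math.} 13, 2007.

\end{thebibliography}
\end{document}
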